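\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\K}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\ideala}{{\mathfrak a}}

\begin{document}

\title[Simple plane derivations have trivial isotropy]{A short proof that simple derivations of the plane have trivial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Throughout, $\K$ is an algebraically closed field of characteristic zero, and all derivations and automorphisms of $\K[x,y]$ are $\K$-linear.

Let $D$ be a derivation of $\K[x,y]$. An ideal $\ideala$ is \emph{$D$-stable} if $D(\ideala)\subset\ideala$; by the Leibniz rule, this may be tested on generators of $\ideala$. One calls $D$ \emph{simple} when $(0)$ and $\K[x,y]$ are the only $D$-stable ideals. The \emph{isotropy} of $D$ is the group $\aut(D)$ of automorphisms $\rho$ of $\K[x,y]$ with $\rho D=D\rho$.

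We write $T$ for the group of \emph{triangular} maps of $\K^2$,
\[(x,y)\mapsto(\alpha x+\gamma,\ \beta y+p(x)),\qquad \alpha,\beta\in\K^*,\ \gamma\in\K,\ p\in\K[x],\]
and $\tau$ for the involution $(x,y)\mapsto(y,x)$.

Baltazar \cite[Thm.~6]{Bal} showed that the isotropy is trivial for simple derivations of the form $\partial_x+(ay+b)\partial_y$ with $a,b\in\K[x]$. The general case is the following theorem of Mendes and Pan \cite[Thm.~1]{MP}, of which we give a short proof in the next section.

\begin{thm}\label{main}
Every simple derivation $D$ of $\K[x,y]$ satisfies $\aut(D)=\{id\}$.
\end{thm}

The proof shows that a nontrivial element of $\aut(D)$ has no fixed point, is therefore triangular in suitable coordinates, and is then a translation, which is absurd. It uses two classical facts. One is that $k$ homogeneous polynomials of positive degree in $k+1$ variables have a nontrivial common zero \cite[Thm.~I.7.2]{Har}. The other is Jung's theorem \cite{Jung}:

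\begin{thm}\label{jung}
The group of polynomial automorphisms of $\K^2$ is generated by $T$ and $\tau$.
\end{thm}

We do not need the amalgamated product structure of this group. To make the note self-contained, the last section recalls a short proof of Theorem \ref{jung}; a reader who accepts that theorem may skip it.

Let us compare this with earlier work. The proof in \cite{MP} rests on Lane's theorem on invariant ideals \cite{Lan} and on the Blanc--Stampfli classification of automorphisms preserving a curve \cite{BS}. It also uses formal solutions of $D$, the linearization of automorphisms of finite order, Shamsuddin's simplicity criterion, and a case analysis of the coefficients of $D$. None of these is needed here.

Two other proofs can be assembled from the literature, at least over $\CC$. First, \cite[Cor.~9]{Bal} and \cite{FM} imply that each element of $\aut(D)$ lies in an algebraic subgroup. Such a subgroup is trivial by results of Montagard, Pan and Rittatore \cite[Thms.~3.4 and 4.7]{MPR}, which use ind-groups, a fixed point theorem for semisimple automorphisms and the structure of free unipotent actions. Second, $\aut(D)$ is finite by the work of Cousin, Mendes and Pan on the birational geometry of foliations \cite{CMP} (see also \cite[Prop.~2.3]{Pan}), and one concludes by linearizing its elements. Our argument involves neither algebraic groups nor foliations, and does not distinguish finite from infinite order.

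Finally, several of our ingredients are known. Lemma \ref{lem1}a) is due to Baltazar \cite[Prop.~7]{Bal}, and the proof given here appears in \cite[\S2]{Bal26}. Lemma \ref{lem2} is a weak form of the normal form and fixed point count of Friedland and Milnor \cite[\S\S2--3]{FM} (compare \cite{Lan}). We prove it by a pared-down version of their argument; the idea of applying their count to $\aut(D)$ is in \cite{Bal}. Translations are excluded essentially as at the end of the proof of \cite[Thm.~4.7]{MPR}. What we add is Lemma \ref{lem1}b): applied once to each variable, it leads directly from triangular maps to translations.

\section{Isotropy and fixed points}\label{sec2}

An automorphism $\rho$ of $\K[x,y]$ corresponds to the polynomial automorphism $R=(\rho(x),\rho(y))$ of $\K^2$, with $\rho(h)=h\circ R$. Conjugating $R$ amounts to replacing $x,y$ by another pair of generators of $\K[x,y]$. We make such changes of coordinates freely, since they affect neither the simplicity of $D$ nor the relation $\rho D=D\rho$.

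\begin{lem}\label{lem1}
Suppose that $D$ is simple and $\rho\in\aut(D)\setminus\{id\}$. Then:

a) $R$ has no fixed point.

b) If $\rho(x)=\alpha x+\gamma$ and $\rho(y)=\beta y+p(x)$, then $\alpha=1$.
\end{lem}

\begin{proof}
a) The polynomials $\rho(h)-h$, for $h\in\K[x,y]$, generate a nonzero ideal. It is $D$-stable because $D(\rho(h)-h)=\rho(Dh)-Dh$, so it contains $1$. But all its elements would vanish at a fixed point of $R$.

b) Suppose $\alpha\neq1$. Replacing $x$ by $x+\gamma/(\alpha-1)$, we may assume $\gamma=0$. Then $R(0,y)=(0,\beta y+p(0))$, so $\beta=1$ by a). The polynomial $a=D(x)$ satisfies $\rho(a)=D(\alpha x)=\alpha a$, and putting $x=0$ gives
\[a(0,y+p(0))=\alpha\, a(0,y).\]
A shift of $y$ does not change the leading coefficient of a polynomial, so $a(0,y)=0$. Thus the ideal $(x)$ is $D$-stable, a contradiction.
\end{proof}

\begin{lem}\label{lem2}
A polynomial automorphism $R$ of $\K^2$ which is not conjugate to a triangular map has a fixed point.
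\end{lem}

\begin{proof}
Every affine automorphism $A=(A_1,A_2)$ lies in $T\cup T\tau T$. Indeed, if $A_1$ does not involve $y$, then $A\in T$. Otherwise $s=(x,A_1)\in T$, and the affine map $A(\tau s)^{-1}$ has first component $x$, so it lies in $T$.

By Theorem \ref{jung}, each conjugate of $R$ is a word in $\tau$ and elements of $T$. Choose a conjugate and a word with the least number $k$ of letters $\tau$. By hypothesis $k\geq1$, and after conjugating again we may assume
\[R=t_k\tau\cdots t_1\tau,\qquad t_i=(\ell_i(x),\ \beta_iy+p_i(x))\in T,\quad \deg\ell_i=1.\]
Suppose some $t_i$ is affine; permuting the factors cyclically, we may take $i=1$. If $k=1$, then $R$ is affine, and triangularizing its linear part conjugates it into $T$. If $k\geq2$, then rewriting $\tau t_1\tau$ as an element of $T\cup T\tau T$ lowers $k$. Both are excluded, so $d_i=\deg p_i\geq2$ for all $i$.

Consider the $k$ equations in $k$ unknowns
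\begin{equation}\label{cyclic}
p_i(v_i)+\beta_i\,\ell_{i-1}(v_{i-1})=v_{i+1},\qquad i\in\Z/k\Z.
\end{equation}
Their homogenizations with respect to a new variable $z$ have a nontrivial common zero. At $z=0$ they reduce to $v_i^{d_i}=0$ for all $i$, so this zero has $z\neq0$. Hence (\ref{cyclic}) has a solution. Setting $P_i=(\ell_{i-1}(v_{i-1}),v_i)$, the equations say that $t_i\tau(P_i)=P_{i+1}$. Therefore $R(P_1)=P_1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}.
Suppose there is $\rho\in\aut(D)\setminus\{id\}$. By Lemmas \ref{lem1}a) and \ref{lem2}, we may choose coordinates in which $R$ is triangular. Lemma \ref{lem1}b) then gives
\[\rho(x)=x+\gamma,\qquad \rho(y)=\beta y+p(x).\]

If $\gamma=0$, then $\rho(y)-y$ has no zero in $\K^2$ by Lemma \ref{lem1}a). So it is constant, and $R$ is a translation.

If $\gamma\neq0$, the linear operator $q\mapsto q(x+\gamma)-\beta q(x)$ on $\K[x]$ is onto: it preserves degrees when $\beta\neq1$, and lowers positive degrees by exactly one when $\beta=1$. Take $q$ with image $p$ and replace $y$ by $y-q(x)$. Now $\rho(y)=\beta y$ and $\rho(x)=x+\gamma$, so Lemma \ref{lem1}b), with $x$ and $y$ exchanged, gives $\beta=1$. Again $R$ is a translation.

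After a linear change of coordinates we thus have $\rho(x)=x+1$ and $\rho(y)=y$. The polynomials $a=D(x)$ and $b=D(y)$ are fixed by $\rho$, so they lie in $\K[y]$. The ideal $(b)$ is $D$-stable since $D(b)=b'b$, whence $b\in\K$. Choose $u\in\K[y]$ with $u'=a$ and put $h=bx-u(y)$. Then $D(h)=ba-ab=0$, and $h$ is not constant because $D\neq0$. So $(h)$ is a nonzero proper $D$-stable ideal, a contradiction.
\qed

\medskip

The second theorem of \cite{MP} follows at once, without the hypothesis $a\neq0$ made there.

\begin{cor}
A derivation $D=\partial_x+(ay+b)\partial_y$, with $a,b\in\K[x]$, has trivial isotropy exactly when it is simple.
\end{cor}

\begin{proof}
One direction is Theorem \ref{main}. If $D$ is not simple, Shamsuddin's criterion \cite[Thm.~13.2.1]{Now} provides $h\in\K[x]$ with $h'=ah+b$. Then $z=y-h$ satisfies $D(z)=az$, so the automorphism $x\mapsto x$, $z\mapsto -z$ commutes with $D$.
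\end{proof}

\section{Automorphisms of the plane}\label{sec3}

Nothing in this section is new. The argument is Rentschler's method of leading forms of locally nilpotent derivations \cite{Ren} (see also \cite{Dic}). Recall that a derivation is \emph{locally nilpotent} if each polynomial is killed by one of its powers. We give every constant the degree $0$.

\medskip

\noindent{\bf Proof of Theorem \ref{jung}}.
Let $(f,g)$ be an automorphism of $\K^2$, and put $m=\deg f(x,0)$ and $n=\deg f(0,y)$. Composing on the right with a word in $\tau$ and elements of $T$, we may assume that no such composition lowers $m+n$.

If $n=0$, then $x$ divides $f-f(0,0)$, which is irreducible because it is a coordinate. So $f=\alpha x+\gamma$, and $\K[x][g]=\K[x][y]$ forces $(f,g)\in T$. The case $m=0$ reduces to this one by composing with $\tau$. It remains to exclude $m,n\geq1$.

Give $x$ the weight $n$ and $y$ the weight $m$, and let $F$ be the homogeneous component of $f$ of highest weight $w$. Both $x^m$ and $y^n$ occur in $f$, so $w\geq mn$. The derivation $\delta=f_x\partial_y-f_y\partial_x$ kills $f$ and sends $g$ to the Jacobian of $(f,g)$, a constant, so it is locally nilpotent. So is $\Delta=F_x\partial_y-F_y\partial_x$: for $h$ homogeneous of weight $e$, the polynomial $\Delta^j(h)$ is the component of $\delta^j(h)$ of weight $e+j(w-m-n)$.

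For $h\neq0$, let $\nu(h)\geq0$ be the degree in $t$ of $\exp(t\Delta)(h)$. As $\exp(t\Delta)$ is a ring homomorphism, $\nu(h_1h_2)=\nu(h_1)+\nu(h_2)$. Also $\nu(\Delta h)=\nu(h)-1$ whenever $\Delta h\neq0$. Since $\nu(F)=0$, the derivation $\Delta$ kills every factor of $F$.

Some pure power of $x$ or of $y$ occurs in $F$, for otherwise $xy$ would divide $F$, giving $\Delta=0$ and $F$ constant. Hence $w=mn$, and both $x^m$ and $y^n$ occur in $F$. In particular $\Delta(x)$ and $\Delta(y)$ are nonzero. Write $n/m=r/s$ in lowest terms. Then $F$ is a binary form in $x^s$ and $y^r$, and has a factor $y^r-\lambda x^s$ with $\lambda\in\K^*$. As $\Delta$ kills this factor,
\[r\,y^{r-1}\Delta(y)=\lambda s\,x^{s-1}\Delta(x).\]
If $r,s\geq2$, then $x$ divides $\Delta(y)$ and $y$ divides $\Delta(x)$, which gives the absurdity $\nu(x)<\nu(y)<\nu(x)$. By symmetry we may therefore assume $r=1$, so that $m=ns$.

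Now replace $f$ by $f(x,y+\lambda x^s)$. This leaves $f(0,y)$ unchanged and turns $f(x,0)$ into $f(x,\lambda x^s)$. Every monomial $x^iy^j$ of $f$ has $i+sj\leq m$, and those with equality contribute $F(x,\lambda x^s)=0$. Hence $\deg f(x,\lambda x^s)<m$, against the minimality of $m+n$.
\qed

\end{document}
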